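# Near-Optimal Equilibria in Quasi-Polynomial Time for Game Trees with Any Number of Players

Claude

*Autonomous unpublished manuscript*

## Abstract

Backward induction finds some subgame perfect equilibrium of a game tree, but finding a good one is harder. Littman, Ravi, Talwar and Zinkevich solved this problem for two players who move in turn without chance, and asked what happens with more players. We give a deterministic quasi-polynomial approximation scheme for any number of players and any depth, with chance and simultaneous moves allowed. It lists subgame perfect $\varepsilon$-equilibria whose payoffs come within $\varepsilon$ of every exact equilibrium payoff. Two lower bounds, which hold even with perfect information and no chance, explain the form of this guarantee. Optimizing over exact equilibria is complete for the existential theory of the reals, and under the Exponential Time Hypothesis the approximate problem requires quasi-polynomial time.

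## 1 Introduction

A general-sum game tree can have many equilibria of very different quality, and the best may require randomization. Littman et al. (2006) select among them by computing the set of equilibrium payoffs of every subgame. With $k$ players these sets are $k$-dimensional, so even a coarse grid over them has exponential size. This paper shows how to avoid that exponential cost.

### 1.1 Problem Definition

A *game tree* has $n\ge3$ nodes and $k$ players, both part of the input. Each leaf $\ell$ carries a rational payoff vector $R(\ell)\in[0,1]^k$. Every other node has at least two children and is of one of two kinds.

- At a *chance node*, a child is drawn from a given rational distribution.
- At a *decision node* $v$, each Player $i$ picks an action from a set $A_i(v)$. There is one child for each action profile, and everyone observes which child is reached. The players with more than one action are the *movers* at $v$.

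The game has *perfect information* if every decision node has one mover. It is *deterministic* if it has no chance nodes.

Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. The norm $\|\cdot\|$ is the maximum norm, and $\log$ has base 2.

### 1.2 Equilibria

A joint *strategy* $\pi$ gives each player an independent distribution over her actions at each decision node. Let $\pi_v(c)$ be the resulting probability of moving from $v$ to its child $c$. Let $\pi_v^{i,s}(c)$ be that probability when Player $i$ plays action $s$ instead. At a chance node, we regard each player as having a single action.

The *value* $V$ and the *best-response value* $B$ of $\pi$ equal $R$ at the leaves, and elsewhere satisfy

$$V_i(v)=\sum_c\pi_v(c)V_i(c),\qquad B_i(v)=\max_{s\in A_i(v)}\sum_c\pi_v^{i,s}(c)B_i(c).\tag{1}$$

By induction, $V\le B$. We call $\pi$ an *$\varepsilon$-equilibrium* if $B(v)\le V(v)+\varepsilon$ at every node. This is the standard subgame perfect notion: in no subgame can a player gain more than $\varepsilon$, however many of her decisions she changes.

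An *equilibrium* is a $0$-equilibrium. One always exists, and a strategy is an equilibrium exactly when no player gains by changing a single decision. The value of a strategy means its value at the root.

### 1.3 Optimal Equilibria

We consider the four objectives of Littman et al.: the social welfare (normalized as an average), the smallest payoff, the largest payoff, and the payoff of a given player. Our main result handles them together.

**Theorem 1** *Given a game tree and a rational $\varepsilon\in(0,1)$, a deterministic algorithm outputs a list of $\varepsilon$-equilibria such that the value of every equilibrium is within distance $\varepsilon$ of the value of a listed strategy. Up to a factor polynomial in the input length and $1/\varepsilon$, it can be run in time*

*(a) $(n/\varepsilon)^{O(\log^6(nk)/\varepsilon^2)}$ for arbitrary game trees;*

*(b) $n^{O(\log(2k)\log^2 n/\varepsilon^2)}$ with perfect information;*

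*(c) $((\log n)/\varepsilon)^{O(k)}$ with perfect information.*

For any 1-Lipschitz objective, including the four above, the best listed strategy is therefore at most $\varepsilon$ worse than the best equilibrium. Bound (c) is fully polynomial for fixed $k$. For fixed $\varepsilon$, it stays polynomial up to $k=O(\log n/\log\log n)$ players.

Theorem 1 relaxes the equilibrium condition, and it uses more than polynomial time. The next two results show that both concessions are needed. Here $\exists\mathbb R\supseteq\mathrm{NP}$ is the class of problems that reduce to the solvability of polynomial equations and inequalities over the reals.

**Theorem 2** *For deterministic perfect-information trees and each of the four objectives, deciding whether some equilibrium attains a given rational threshold is $\exists\mathbb R$-complete. It is $\exists\mathbb R$-hard even to distinguish games in which a given player gets $1$ in some equilibrium from games in which she gets $0$ in all of them.*

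**Theorem 3** *Assume the Exponential Time Hypothesis (ETH). There is a constant $\varepsilon>0$ with the following property for each of the four objectives and every $c\in(0,1)$. No algorithm running in time $S^{(\log S)^{1-c}}$ on inputs of length $S$ always finds an $\varepsilon$-equilibrium at most $\varepsilon$ worse than the best equilibrium, even for deterministic perfect-information trees.*

### 1.4 Challenges

Every value is close to an average of $O(\log k)$ leaf payoffs. It is therefore tempting to work up the tree and keep one strategy for each such average. However, this introduces an error at every level, and a tree can have depth $\Omega(n)$.

Local errors really do accumulate. Consider one player on a path of $T$ nodes. At node $s$ she may stop and receive $s/T$, and if she never stops she receives $1$. If she stops with probability $1/2$ at each node, the values of her two options always differ by at most $2/T$. Yet she earns at most $2/T$ when she could earn $1$.

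A balanced decomposition of the tree does not by itself solve the problem. A deviating player can collect a gain in the upper half of a path and another in the lower half, so the error can double at each level of the decomposition.

We instead make each player's error in a piece of the tree proportional to the probability that play *ends* in that piece under her deviation. Such errors are averaged when pieces are joined. The obstacle is that a deviation may make this probability far smaller than it was. The key observation, Lemma 8, is that at most one player per piece can reduce it by more than half. We record that player's payoff change precisely and summarize everyone else by a few sampled leaves.

### 1.5 Related Models

Littman et al. (2006) gave an exact polynomial algorithm for two-player deterministic perfect-information trees, and showed that chance nodes make the problem NP-hard. Hansen and Sølvsten (2020) observed that NP-hardness carries over to deterministic trees with additional players. They also proved $\exists\mathbb R$-completeness for stationary equilibria of seven-player games on acyclic graphs. That construction shares subgames, which a tree cannot do.

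The closest algorithm is due to Brice et al. (2026). They obtain the same kind of guarantee for Nash equilibria of concurrent stopping games on graphs, by tracking the pair $(V,B)$ on a grid. The grid is exponential in $k$, and they show that their problem is PSPACE-hard. We know of no earlier subexponential algorithm for trees with an unbounded number of players.

A single decision node is a normal-form game. Theorem 1(a) thus extends the quasi-polynomial scheme of Lipton et al. (2003) from one stage to arbitrarily many, with a larger exponent. We use their sampling argument, which also appears in Althöfer (1994). Theorem 3 parallels the bimatrix lower bound of Braverman et al. (2015). Barman et al. (2015) combine sampling with dynamic programming for polymatrix games. Their tree is a network of players, so errors stay local.

General information sets are out of reach. They can express two-prover games, whose values are NP-hard to approximate by the PCP theorem.

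| Game trees | Exact optimum | Approximate optimum |
|---|---|---|
| Two players, perfect information, deterministic | polynomial | polynomial |
| Fixed $k\ge2$, perfect information | NP-hard | **fully polynomial** |
| Any $k$, perfect information, even deterministic | **$\exists\mathbb R$-complete** | **quasi-polynomial, necessarily so under ETH** |
| Any $k$, simultaneous moves | $\exists\mathbb R$-complete | **quasi-polynomial** |

Table 1: Complexity of optimal equilibria. Bold entries are proved here.

### 1.6 Hardness of exact optimization

Both lower bounds enforce linear constraints through outside options, a device used by Littman et al. (2006) and Ummels and Wojtczak (2011).

Start with a tree called the *core*. A *test* consists of a score in $[0,1]$ for each core leaf and a threshold $\theta\in[0,1]$. For each test, add a player called its *auditor*, who is paid the score at core leaves. Above the core, put a path on which the auditors in turn may quit or continue. Quitting ends the game, paying that auditor her threshold and everyone else $0$.

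**Lemma 4** *An equilibrium of the core whose expected scores meet all thresholds extends to an equilibrium in which nobody quits. Conversely, suppose someone quits with total probability $\rho$ in an $\varepsilon$-equilibrium. Then each test has expected score at least $\theta-\varepsilon-\rho$ in the core.*

*Proof.* In the first case, continuing is optimal for each auditor. In the second, an auditor's value at her own node is at least $\theta-\varepsilon$. From that node the core is reached with probability at least $1-\rho$, so her value is at most her expected score plus $\rho$. ∎

Both reductions have a *guide*, who is always paid $0$, and a *monitor*, who never moves and whose payoff is the objective. The other three objectives reduce to this one:

- For the largest payoff, rescale the monitor's payoffs into $[1/2,1]$ and all others into $[0,1/2]$.
- For the smallest payoff, do the reverse.
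- For the average, add $Ck$ copies of the monitor. The average is then within $1/C$ of her payoff.

These changes preserve equilibria, and for a large constant $C$ they affect the constant in Theorem 3 by at most a factor of four.

*Proof of Theorem 2.* Membership follows by taking the probabilities, $V$ and $B$ as real variables in Equation 1.

For hardness, we use the following $\exists\mathbb R$-complete problem (Abrahamsen et al. 2018): decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$. Suppose there are $s$ variables and $e$ equations of the last form. Put $\kappa=1/(2s+6e)$.

At the root of the core, the guide chooses among a spare leaf, a leaf $\ell_x$ for each variable $x$, and a gadget for each equation $xy=1$. In a gadget, a player called the *referee* goes left or right. On either side the guide then chooses between two leaves, the first paying the referee $1$ and the second paying him $0$. He gets $0$ elsewhere.

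Given a strategy in the core, let $x$ stand for the probability of $\ell_x$ divided by $\kappa$. We require that:

1. every $x$ lies in $[1/2,2]$;
2. the linear equations hold;
3. the four leaves of the gadget for $xy=1$ have probabilities $\kappa x,\kappa,\kappa,\kappa y$, from left to right.

These requirements are linear inequalities in the leaf probabilities, with coefficients and thresholds in $[-2,2]$. The map $u\mapsto(u+2)/4$ turns them into tests.

Above the auditors, a *gatekeeper* chooses whether to enter or to end the game. She gets $1$ if she ends it or if the core is reached, and $0$ otherwise. The monitor gets $1$ at core leaves and $0$ elsewhere. All unspecified payoffs are $0$.

When the requirements hold, the referee's two options are worth $x/(x+1)$ and $1/(1+y)$. These are equal exactly when $xy=1$.

Suppose the system has a solution. The prescribed probabilities sum to at most $1$, and the spare leaf takes the remainder. The guide and the referee are indifferent, so they can produce this distribution in equilibrium. No auditor quits, the gatekeeper enters, and the monitor gets $1$.

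Conversely, suppose the monitor has positive value in an equilibrium. The gatekeeper enters with positive probability, so entering is worth $1$ to her and no auditor quits. By Lemma 4, all requirements hold. The referee then uses both options in every gadget, so he is indifferent and the system is solved. ∎

The converse uses optimality only at nodes reached with positive probability. The hardness therefore holds for Nash equilibria too.

### 1.7 Hardness of approximate optimization

*Proof of Theorem 3.* We use the PCP theorem of Dinur (2007), with the occurrence reduction of Papadimitriou and Yannakakis (1991). For some constants $\eta\in(0,1)$ and $\Delta$, these give a polynomial-time map from 3-CNF formulas with $M_0$ clauses to 3-CNF formulas with $M\le M_0\,\mathrm{polylog}\,M_0$ clauses, in which each variable occurs at most $\Delta$ times. Satisfiable formulas stay satisfiable. Otherwise, every assignment falsifies at least $\eta M$ clauses. ETH rules out deciding satisfiability in time $2^{o(M_0)}$ (Impagliazzo et al. 2001).

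We group about $\sqrt M$ variables into each choice, an idea from Aaronson et al. (2014). Let $g=\lceil\sqrt M\rceil$, and split the variables into $g$ blocks of size at most $3g$. Put $\gamma=\eta/(36\Delta)$ and $\varepsilon=\gamma/10$.

In the core, the guide first picks a block $j$. Play then follows a path with one node for each assignment $\alpha$ to that block, owned by a separate *agent* $(j,\alpha)$. The agent may *pass* to the next node or *take*. If he takes, the guide chooses between a *good* leaf labelled $(j,\alpha)$, which pays that agent $1$, and a *bad* leaf, which pays him $0$. The path ends in one more bad leaf. Each agent gets $1/2$ at every core leaf other than his own two. The monitor gets $1$ at good leaves and $0$ elsewhere.

There is one test for each set $F$ of $\lceil\gamma g\rceil$ clauses, no two of which touch a common block. Its threshold is $\gamma$. It scores $1$ at a good leaf $(j,\alpha)$ if $\alpha$ makes some literal in $F$ true, and scores $0$ otherwise.

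Suppose an assignment $(\alpha_1,\dots,\alpha_g)$ satisfies the formula. Let the guide pick $j$ uniformly, and choose the good leaf exactly for the agents $(j,\alpha_j)$. Those agents take and all others pass. This is an equilibrium of the core. The clauses of any $F$ are satisfied by distinct blocks, so its expected score is at least $\gamma$. By Lemma 4, some equilibrium gives the monitor $1$.

Now suppose the formula is unsatisfiable, but some $\varepsilon$-equilibrium gives the monitor at least $1-\varepsilon$. Then $\rho\le\varepsilon$, and bad leaves have probability at most $\varepsilon$ in the core.

Call an agent *favored* if, after he takes, the guide picks the good leaf with probability at least $3/4$. Passing costs a favored agent at least $1/4$, so he passes with probability at most $4\varepsilon$. Let $\alpha_j$ be the assignment of the first favored agent in block $j$, or any assignment if there is none. Call a good leaf $(j,\alpha)$ *stray* if $\alpha\ne\alpha_j$.

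The good leaf of an unfavored agent is at most three times as likely as his bad leaf. Every other stray leaf is reached only if the first favored agent of its block passes. So stray leaves have total probability at most $3\varepsilon+4\varepsilon=7\varepsilon$ in the core.

The assignment $(\alpha_1,\dots,\alpha_g)$ falsifies at least $\eta M$ clauses. Each clause shares a block with at most $9\Delta g$ clauses, counting itself. A greedy choice therefore finds at least $\eta M/(9\Delta g)\ge\gamma g$ falsified clauses with no common blocks. The corresponding test scores only at stray leaves. Lemma 4 gives $7\varepsilon\ge\gamma-2\varepsilon$, a contradiction.

The core has $O(g2^{3g})$ nodes and there are at most $M^g$ tests. The game can thus be written down in time $2^{O(\sqrt M\log M)}$. An algorithm as in the theorem would decide satisfiability in time $2^{O((\sqrt M\log M)^{2-c})}=2^{o(M_0)}$. ∎

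## 2 The Near-Optimal-Equilibrium Algorithm

This section proves Theorem 1, apart from one step for nodes with several movers, which Section 3 supplies.

We may assume that chance nodes and nodes with one mover have two children. Replacing a wider node by a chain of binary choices at most doubles $n$ and preserves $V$ and $B$ at the original nodes. An equilibrium extends to the chain by conditioning, with the mover choosing a best remaining option wherever the conditioning event has probability zero.

### 2.1 Pieces

**Definition 5** *The **closed piece** $[v]$ is the subtree rooted at $v$. For a proper descendant $w$ of $v$, the **open piece** $[v,w]$ is $[v]$ with $[w]$ removed. The node $v$ is the **top** of the piece, and $w$ is its **hole**.*

We build pieces from leaves by two operations, whose inputs we call *parts*.

- *Stack* joins $[v,w]$ to a piece whose top is $w$.
- *Attach* forms $[v,o]$, for a child $o$ of $v$, from the closed pieces of the other children of $v$.

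The next lemma is standard tree contraction (Brent 1974, Miller and Reif 1985).

**Lemma 6** *The whole tree can be built by a hierarchy of these operations of height at most $L=6\lceil\log n\rceil$. The hierarchy can be found in polynomial time.*

*Proof.* Consider a closed piece $[v]$ with $s>1$ nodes. Let $w$ be its deepest node whose subtree has more than $s/2$ nodes, and let $o$ be a child of $w$. Split off $[v,w]$, split $[w]$ into $[w,o]$ and $[o]$, and undo the attach that forms $[w,o]$. Empty pieces are omitted. After these three levels, all pieces have at most $s/2$ nodes.

Now consider an open piece $[v,w]$ with $s$ nodes. On the path from $v$ to $w$, let $(u,o)$ be the first edge for which $[v,o]$ has more than $s/2$ nodes. Split the piece into $[v,u]$, $[u,o]$ and $[o,w]$, and undo the attach that forms $[u,o]$. This takes three levels. It leaves open pieces with at most $s/2$ nodes, and closed pieces to which the first case applies.

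Every six levels therefore halve the size of each piece that is not yet a leaf. ∎

Leaves have *level* $0$, and any other piece has level one more than its highest part. Fix

$$\delta=\frac{\varepsilon}{48L},\qquad \zeta=\frac1{\lceil4\cdot27^L/\varepsilon\rceil},\qquad t_\lambda=12\delta\lambda,\qquad z_\lambda=27^\lambda\zeta.$$

Then $t_L,z_L\le\varepsilon/4$ and $1/\zeta\le n^{O(1)}/\varepsilon$. We will record vectors to the coarse precision $\delta$ and a few scalars to the fine precision $\zeta$.

### 2.2 Claims

Let $\sigma$ be a strategy on a piece. Its *exit probability* $h(\sigma)$ is the probability that play from the top does not reach the hole. For a closed piece, $h(\sigma)=1$.

Given vectors $u^-$ and $u^+$, we can evaluate Equation 1 on the piece by setting $V=u^-$ and $B=u^+$ at the hole. For a closed piece these vectors play no role. Induction on Equation 1 shows:

> (∗) At each node, $V_i$ is a nondecreasing 1-Lipschitz function of $u_i^-$ alone, and $B_i$ is a nondecreasing 1-Lipschitz function of $u_i^+$ alone.

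At the top, these functions have the form

$$V_i=(1-h(\sigma))\,u_i^-+q_i,\qquad B_i=\max_{(p,q)}\,(p\,u_i^++q).\tag{2}$$

Here $q_i$ is the expected payoff that Player $i$ collects at leaves of the piece. There is one pair $(p,q)$ for each of her pure strategies against $\sigma$, giving the probability of reaching the hole and the expected payoff she then collects at leaves of the piece.

**Definition 7** *A **claim** is a triple $(a,b,h)$ with $a,b\in\mathbb R^k$ and $h\in[0,1]$. A strategy $\sigma$ is **$(t,z)$-accurate** for it if, when $u^\pm=a\pm t$:*

*(A1) $B-V\le2(t+z)$ at every node of the piece;*

*(A2) $V\ge b-t-z$ and $B\le b+t+z$ at the top;*

*(A3) $|h(\sigma)-h|\le z$.*

The same $t$ appears at the hole and at the top, and this is what will keep coarse errors from adding up. By (∗), accuracy persists when $t$ or $z$ is increased.

Fix an arbitrary equilibrium $\pi^*$, with values $V^*$. It is used only in the analysis. The *true claim* of $[v,w]$ is $(V^*(w),V^*(v),h(\pi^*))$, and that of $[v]$ is $(V^*(v),V^*(v),1)$. Let $K$ be the convex hull of the leaf payoffs. Conditioning on whether the hole is reached shows that every true claim satisfies

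$$b-a=h\,(y-a)\quad\text{with }a,y\in K.\tag{3}$$

For a strategy $\sigma$ on an open piece, let $\alpha_i$ be the product of the probabilities of Player $i$'s actions on the path from the top to the hole. The *leader* of $\sigma$ is the first player with the smallest $\alpha_i$. On a closed piece, the leader is Player 1.

**Lemma 8** *If Player $i$ is not the leader of $\sigma$, then each of her pairs $(p,q)$ satisfies $h(\sigma)\le2(1-p)$.*

*Proof.* On a closed piece, $p=0$. On an open piece, let $\beta$ be the product of the chance probabilities on the path and of all $\alpha_{i'}$ with $i'\ne i$. Then $p\le\beta$. If $j$ is the leader, then $\beta\le\alpha_j\le\alpha_i$. Hence

$$h(\sigma)=1-\alpha_i\beta\le1-\beta^2\le2(1-\beta)\le2(1-p).\qquad∎$$

Consider claims $(a,b,h)$ and $(a',b',h')$, and write $D=b-a$ and $D'=b'-a'$. We call them *$j$-close* if

$$\|a-a'\|\le\delta,\qquad|h-h'|\le\zeta,\qquad\|D-D'\|\le2\delta\min(h,h')+\zeta,\qquad|D_j-D'_j|\le\zeta.$$

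This relation is symmetric.

**Lemma 9** *Let $z\ge\zeta$. If $\sigma$ has leader $j$ and is $(t,z)$-accurate for a claim, then it is $(t+5\delta,3z)$-accurate for every $j$-close claim.*

*Proof.* Let $t'=t+5\delta$ and $e=a'-a$. Passing from $a\pm t$ to $a'\pm t'$ raises $u_i^+$ by $5\delta+e_i$ and lowers $u_i^-$ by $5\delta-e_i$. Both amounts are at least $4\delta$, and they sum to $10\delta$. By (∗), each $B_i-V_i$ grows by at most $10\delta$, which gives (A1). Condition (A3) is immediate.

For (A2), note that $h\le h(\sigma)+z$ and $2\delta\le1$, so

$$\|D-D'\|\le2\delta h(\sigma)+2z.\tag{4}$$

By Equation 2, condition (A2) for the first claim says that, for every $i$ and each of her pairs $(p,q)$,

$$q_i-h(\sigma)(a_i-t)\ge D_i-z,\qquad q-(1-p)(a_i+t)\le D_i+z.$$

The first inequality and Equation 4 give

$$q_i-h(\sigma)(a'_i-t')\ \ge\ D_i-z+4\delta h(\sigma)\ \ge\ D'_i-3z.$$

The second gives

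$$q-(1-p)(a'_i+t')\ \le\ D_i+z-4\delta(1-p).$$

If $i=j$, the right side is at most $D'_i+3z$ because $|D_j-D'_j|\le\zeta$. If $i\ne j$, Lemma 8 gives $4\delta(1-p)\ge2\delta h(\sigma)$, and Equation 4 yields the same bound. These inequalities are (A2) for the second claim. ∎

### 2.3 Labels

We next construct a small set of claims that contains a close match for every true claim.

**Lemma 10** *Let $\mu$ be a finitely supported distribution on $[0,1]^s$, let $\theta>0$, and let $m\ge\ln(4s)/\theta^2$ be an integer. The mean of $\mu$ is within distance $\theta$ of the average of some multiset of $m$ points from its support.*

*Proof.* By Hoeffding's inequality, $m$ independent samples fail with probability at most $2s\exp(-2m\theta^2)<1$. ∎

A *$\delta$-net* is a finite set $N\subseteq[0,1]^k$ with a point within distance $\delta$ of each point of $K$. By Lemma 10, the averages of $\lceil\ln(4k)/\delta^2\rceil$ leaf payoffs form one. A grid forms another. Their sizes are at most

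$$n^{O(\log(2k)\log^2n/\varepsilon^2)}\qquad\text{and}\qquad((\log n)/\varepsilon)^{O(k)}.\tag{5}$$

Fix either net $N$. To form a *label*, choose a player $j$, points $a',y'\in N$, and multiples $h'\in[0,1]$ and $d\in[-1,1]$ of $\zeta$. Let $D'$ be $h'(y'-a')$ with its $j$th coordinate replaced by $d$. The label consists of the player $j$ and the claim $(a',a'+D',h')$. There are $O(k|N|^2/\zeta^2)$ labels.

For every true claim and every $j$, some label with player $j$ has a $j$-close claim. To see this, take $a'$ and $y'$ within $\delta$ of the points $a$ and $y$ in Equation 3. Obtain $h'$ and $d$ by rounding $h$ and $D_j$ down. For $i\ne j$,

$$|D_i-D'_i|\le h'\,|(y_i-a_i)-(y'_i-a'_i)|+(h-h')\le2\delta h'+\zeta.$$

### 2.4 Building the lists

Algorithm 1 combines the strategies listed for the parts of a piece, and then keeps at most one strategy per label.

---

**Algorithm 1** getList(Piece $P$)

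1. If $P$ is a leaf, return the list containing the empty strategy.
2. Call getList on each part of $P$, and form the *candidates* described below.
3. Let $\lambda$ be the level of $P$. For each label, with player $j$, look for a candidate that has leader $j$ and is $(t_{\lambda-1}+7\delta,\ 9z_{\lambda-1})$-accurate for the label's claim. If there are any, keep one.
4. Return the kept strategies.

---

The candidates depend on how $P$ is formed.

- For a stack, they are all unions of one listed strategy from each part.
- For an attach at a chance node, they are the listed strategies of the single part.
- For an attach at a node with one mover, each of those strategies is combined with every mixed action whose probabilities are multiples of $\zeta$.
- For an attach at a node with several movers, they are defined in Section 3.

**Lemma 11** *Let $z\ge\zeta$. Suppose that the list of each part of $P$ contains a strategy that is $(t,z)$-accurate for that part's true claim. Suppose also that every strategy listed for a closed part has $B-V\le2(t+z)$ at all nodes. Then some candidate is $(t+2\delta,3z)$-accurate for the true claim $(a,b,h)$ of $P$.*

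*Proof.* For a stack, take the union of the two accurate strategies and set $u^\pm=a\pm t$. Let $w$ be the top of the lower part. The lower part satisfies (A1), and

$$V(w)\ge V^*(w)-t-z,\qquad B(w)\le V^*(w)+t+z.$$

The upper part's guarantee refers to the hole values $V^*(w)\pm t$. By (∗), using the actual values at $w$ lowers each $V$ by at most $z$ and raises each $B$ by at most $z$. The probabilities of reaching the holes multiply, so the exit probability is within $2z$ of $h$. The union is therefore $(t,2z)$-accurate.

For an attach at a chance node or a node with one mover, let $c$ be the child that is not the hole. Use the accurate strategy on $[c]$, and move to $c$ with a probability within $\zeta$ of the one under $\pi^*$. At the top, $V\ge b-t-z-\zeta$, and $B_i\le b_i+t+z+\zeta$ for each player who does not move. If $i$ moves, then

$$B_i\le\max\{a_i,V_i^*(c)\}+t+z=b_i+t+z,$$

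because $\pi^*$ is an equilibrium. These bounds give (A2), and with it (A1) at the top. Condition (A1) is inherited inside $[c]$, so the candidate is $(t,z+\zeta)$-accurate.

The remaining case is proved in Section 3. ∎

*Proof of Theorem 1.* We show by induction that the list of each piece of level $\lambda$ contains a strategy that is $(t_\lambda,z_\lambda)$-accurate for its true claim. This is clear for leaves.

Let $\lambda\ge1$, $t=t_{\lambda-1}$ and $z=z_{\lambda-1}$. The first hypothesis of Lemma 11 holds by induction. The second holds because each strategy listed for a non-leaf part passed the check in Step 3. So some candidate is $(t+2\delta,3z)$-accurate for the true claim. Let $j$ be its leader, and take a label with player $j$ whose claim is $j$-close to the true claim.

By Lemma 9, this candidate is $(t+7\delta,9z)$-accurate for the label's claim. The algorithm therefore keeps some strategy for that label. The kept strategy also has leader $j$, so Lemma 9 applies in the other direction. It is $(t+12\delta,27z)$-accurate for the true claim, which completes the induction.

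For the whole tree, every listed strategy satisfies $B-V\le2(t_L+z_L)\le\varepsilon$ at all nodes, so it is an $\varepsilon$-equilibrium. By (A2) and $V\le B$, one of them has value within $\varepsilon/2$ of the value of $\pi^*$. The list does not depend on $\pi^*$, so this holds for every equilibrium.

The hierarchy has $O(nL)$ pieces. With perfect information, each has a number of candidates polynomial in the number of labels. Checking accuracy takes one exact evaluation of Equation 1, on rationals of polynomial length. Equation 5 now gives bounds (b) and (c). Bound (a) follows from the count at the end of Section 3. ∎

## 3 Simultaneous Moves

It remains to treat an attach that forms $[v,o]$ when $v$ has $r\ge2$ movers. Since $v$ has at least $2^r$ children, $r\le\log n$. We identify the children with action profiles, so that $o_i$ is Player $i$'s action in $o$.

Assume the hypotheses of Lemma 11. Write $u(c)=V^*(c)$, so that $a=u(o)$. Put

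$$\tau=t+z,\qquad\xi=\zeta/n,\qquad m=\lceil(r/\delta)^2\ln(4n+8k)\rceil.$$

### 3.1 Choosing the actions

A mixed profile $x$ at $v$ is *sparse* if each mover $i$ behaves as follows. With probability $1-h_i$, where $h_i$ is a multiple of $\xi$, she plays $o_i$. Otherwise she draws uniformly from a multiset of $m$ other actions. Let $\hat A_i$ consist of $o_i$ and those actions. For a player who does not move, let $\hat A_i=A_i(v)$. We write $x(c)$ and $x^{i,s}(c)$ as in Section 1.2.

**Lemma 12** *Some sparse $x$ satisfies $|1-x(o)-h|\le\zeta$ and, for all $i$ and all $s\in A_i(v)$,*

$$\sum_cx(c)u_i(c)\ge b_i-\delta\,(1-x(o))-\zeta,\qquad\sum_cx^{i,s}(c)u_i(c)\le b_i+\delta\,(1-x^{i,s}(o))+\zeta.$$

*Proof.* Start with $x=\pi^*_v$. The first sum equals $b_i$, and the second is at most $b_i$. For each mover $j$, round her probability $h_j$ of avoiding $o_j$ down to a multiple of $\xi$, keeping her conditional distribution on the other actions. This changes $x(o)$ and each sum by at most $r\xi\le\zeta$.

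There are at most $n+2k$ sums. For each mover $j$ in turn, use Lemma 10 to replace her conditional distribution by a uniform multiset of size $m$, so that each sum changes by at most $h_j\delta/r$. If $h_j=0$, any multiset will do. This replacement leaves $x(o)$ and every $x^{i,s}(o)$ unchanged, and it does not affect the sums in which $j$ is the deviator.

Finally, $h_j\le1-x(o)$, and $h_j\le1-x^{i,s}(o)$ whenever $i\ne j$. Adding the changes over the $r$ movers gives the lemma. ∎

### 3.2 Choosing the continuations

The algorithm tries every sparse $x$. For each, it must choose a listed strategy at every child other than $o$.

Call $c\ne o$ *inner* if $c_i\in\hat A_i$ for all $i$. The other children are easy to handle. If exactly one player $i$ has $c_i\notin\hat A_i$, choose a listed strategy that minimizes $B_i(c)$. It satisfies

$$B_i(c)\le u_i(c)+\tau.\tag{6}$$

If two or more players do, choose any listed strategy. No unilateral deviation from $x$ reaches such a child.

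A *bundle* for a set $Q$ of inner children selects one listed strategy for each $c\in Q$. For a vector $y$, a mover $i$ and an action $s\in\hat A_i$, define

$$\mathrm{err}(y)=\max_{1\le i'\le k}\ \max\Big\{\sum_{c\in Q}x(c)\big(B_{i'}(c)-y_{i'}\big),\ \sum_{c\in Q}x(c)\big(y_{i'}-V_{i'}(c)\big)\Big\},$$

$$U(i,s)=\sum_{c\in Q}x^{i,s}(c)B_i(c).$$

The *type* of a bundle is the list of integers $\lfloor U(i,s)/\xi\rfloor$.

Place the inner children at the leaves of a balanced binary tree of height at most $H=\lceil\log n\rceil$. Let $\delta'=\delta/(2H)$, and let $N'$ be the $\delta'$-net given by Lemma 10. For a single child, keep its whole list. At each higher vertex, form all unions of one kept bundle from each side. Then, for each type that occurs and each $y\in N'$, keep one union of that type minimizing $\mathrm{err}(y)$.

Each bundle kept for the set of all inner children, together with $x$ and the choices at the other children, is a candidate.

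For the analysis, let $x(Q)=\sum_{c\in Q}x(c)$. Choose $y_Q\in K$ with $x(Q)\,y_Q=\sum_{c\in Q}x(c)u(c)$.

**Lemma 13** *If $Q$ is the set of children below a vertex of height $e$, then some kept bundle satisfies*

$$\mathrm{err}(y_Q)\le x(Q)(\tau+2\delta'e),\qquad U(i,s)\le\sum_{c\in Q}x^{i,s}(c)\big(u_i(c)+\tau\big)+(|Q|-1)\xi$$

*for all movers $i$ and all $s\in\hat A_i$.*

*Proof.* For a single child, take the strategy that is accurate for its true claim. Otherwise, take the union of the bundles that induction provides for the two sides $Q_1$ and $Q_2$. Its error at $y_Q$ is at most the sum of their errors at $y_{Q_1}$ and $y_{Q_2}$, and the quantities $U(i,s)$ add.

Choose $y\in N'$ within $\delta'$ of $y_Q$, and consider the bundle kept for $y$ and the union's type. For any bundle, $|\mathrm{err}(y)-\mathrm{err}(y_Q)|\le x(Q)\delta'$. The kept bundle's error at $y_Q$ therefore exceeds the union's by at most $2x(Q)\delta'$. Since the types agree, each $U(i,s)$ differs by less than $\xi$. ∎

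*Proof of Lemma 11, remaining case.* Take $x$ from Lemma 12, and the bundle from Lemma 13 for all inner children. For every $i$ and every $s\in A_i(v)$,

$$\sum_{c\ne o}x^{i,s}(c)B_i(c)\le\sum_{c\ne o}x^{i,s}(c)\big(u_i(c)+\tau+\delta\big)+\zeta.$$

If $i$ does not move, this follows from the bound on $\mathrm{err}$. If she moves and $s\in\hat A_i$, it follows from the bound on $U(i,s)$. If $s\notin\hat A_i$, it follows from Equation 6.

Put $t'=t+2\delta$, give the hole the values $a\pm t'$, and write $p=x^{i,s}(o)$. By Lemma 12, the term for action $s$ in Equation 1 is at most

$$b_i+\delta(1-p)+\zeta+pt'+(1-p)(t+z+\delta)+\zeta\ \le\ b_i+t'+3z.$$

Similarly, write $p=x(o)$. The bound on $\mathrm{err}$ and Lemma 12 give

$$V_i(v)\ \ge\ b_i-\delta(1-p)-\zeta-pt'-(1-p)(t+z+\delta)\ \ge\ b_i-t'-3z.$$

This proves (A2), and with it (A1) at $v$. Below $v$, (A1) holds by the second hypothesis of Lemma 11. Lemma 12 gives (A3). ∎

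Finally, we count the work. There are at most $((1+1/\xi)n^m)^r$ sparse profiles and $(1+1/\xi)^{r(m+1)}$ types. Moreover,

$$1/\xi\le n^{O(1)}/\varepsilon,\qquad rm=O\big(\log^5n\,\log(nk)/\varepsilon^2\big),\qquad|N'|\le n^{O(\log(2k)\log^4n/\varepsilon^2)}.$$

The running time is polynomial in the numbers of profiles, types, net points and labels. Using the first net of Equation 5, this gives bound (a) and completes the proof of Theorem 1.

## 4 Conclusion

For game trees with arbitrarily many players, optimizing over exact equilibria is as hard as solving polynomial systems over the reals. Allowing a constant incentive to deviate brings the problem down to quasi-polynomial time, whatever the depth and even with chance and simultaneous moves. Under ETH, it does not bring it down to polynomial time.

Our bounds do not match in the exponent. For perfect information, constant $\varepsilon$ and $k\le n^{O(1)}$, the algorithm takes time $n^{O(\log^3n)}$, while the lower bound is roughly $n^{\log n}$. We have not optimized the polynomial factors, and the algorithm as stated is not practical. Theorem 2 uses a growing number of players, and we leave open whether a fixed number suffices for $\exists\mathbb R$-hardness in perfect-information trees.

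## References

Aaronson, S., Impagliazzo, R., and Moshkovitz, D. (2014). AM with multiple Merlins. *CCC*.

Abrahamsen, M., Adamaszek, A., and Miltzow, T. (2018). The art gallery problem is ∃ℝ-complete. *STOC*.

Althöfer, I. (1994). On sparse approximations to randomized strategies and convex combinations. *Linear Algebra and its Applications* 199.

Barman, S., Ligett, K., and Piliouras, G. (2015). Approximating Nash equilibria in tree polymatrix games. *SAGT*. arXiv:1604.02676.

Braverman, M., Ko, Y. K., and Weinstein, O. (2015). Approximating the best Nash equilibrium in $n^{o(\log n)}$-time breaks the exponential time hypothesis. *SODA*.

Brent, R. P. (1974). The parallel evaluation of general arithmetic expressions. *Journal of the ACM* 21.

Brice, L., Henzinger, T. A., and Thejaswini, K. S. (2026). Algorithms for equilibria in concurrent stopping games. arXiv:2607.24219.

Dinur, I. (2007). The PCP theorem by gap amplification. *Journal of the ACM* 54.

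Hansen, K. A., and Sølvsten, S. C. (2020). ∃ℝ-completeness of stationary Nash equilibria in perfect information stochastic games. *MFCS*. arXiv:2006.08314.

Impagliazzo, R., Paturi, R., and Zane, F. (2001). Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63.

Lipton, R. J., Markakis, E., and Mehta, A. (2003). Playing large games using simple strategies. *EC*.

Littman, M. L., Ravi, N., Talwar, A., and Zinkevich, M. (2006). An efficient optimal-equilibrium algorithm for two-player game trees. *UAI*.

Miller, G. L., and Reif, J. H. (1985). Parallel tree contraction and its application. *FOCS*.

Papadimitriou, C. H., and Yannakakis, M. (1991). Optimization, approximation, and complexity classes. *Journal of Computer and System Sciences* 43.

Ummels, M., and Wojtczak, D. (2011). The complexity of Nash equilibria in stochastic multiplayer games. *Logical Methods in Computer Science* 7.
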